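# Algebraic solutions to the $q$-Painlevé equations of types $E_8^{(1)}$, $E_7^{(1)}$ and $E_6^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic solutions to the $q$-Painlevé equations of types $E_8^{(1)}$ and $E_6^{(1)}$, and the rational solutions to that of type $E_7^{(1)}$, are classified for all values of the parameters. Those which are not of hypergeometric type are Bäcklund transforms of eight explicit solutions. Flops in the family of rational surfaces are used to compute the degrees of the Bäcklund transforms.

## 1 Introduction

The classical solutions to the continuous Painlevé equations are of two kinds, hypergeometric and algebraic. Both kinds are completely known, the last step being the work of Lisovyy and Tykhyy [1].

For the $q$-Painlevé equations in Sakai's list [2], Kajiwara, Masuda, Noumi, Ohta and Yamada [3] constructed the solutions of the first kind; see also [4,5]. These lie on invariant $(-2)$-curves, on which the equation reduces to a discrete Riccati equation. We call any solution lying on such a curve a *Riccati solution*.

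Solutions of the second kind are known through examples [6,7]. In particular, Bershtein and Shchechkin [8] classified the finite automorphism groups of the surfaces which give folding transformations, and noted, after [9], that their fixed points are algebraic solutions. Further solutions have been excluded, as far as we know, only near the bottom of the degeneration diagram [10]. Even for $q$-P$_{\rm VI}$ the classification is posed as a problem in [11].

In this paper we treat the first three equations in the list of [3, Section 4]. Throughout, $q$ is not a root of unity.

**Theorem.** *Let the parameters be arbitrary. Let $\sigma$ be an algebraic solution to the equation of type $E_8^{(1)}$ or $E_6^{(1)}$, or a rational solution to that of type $E_7^{(1)}$. Then $\sigma$ is a Riccati solution, or a Bäcklund transform of one of the seed solutions listed in Section 4. There are five seeds for $E_8^{(1)}$, two for $E_7^{(1)}$ and one for $E_6^{(1)}$.*

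The seeds are fixed points of automorphisms of order two or three which appear in [8]. What is new is the completeness of the list. For $E_7^{(1)}$ there are also irrational algebraic solutions; we give a family of degree three, but do not classify them. Nor do we decide which Riccati solutions are algebraic.

In Section 2 we compactify the family of surfaces and describe its flops. In Section 3 we show that a non-Riccati solution has infinitely many Bäcklund transforms of bounded degree, and use the resulting deformation to identify it. Section 4, which does not depend on Section 3, lists the equations and their seeds.

## 2 Degrees in terms of flops

### 2.1 The equations

Let $Z$ be the blow-up of $\mathbb P^2$ at the seven fixed points $P_1,\dots,P_7$, possibly infinitely near. The class $h=-K_Z$ is nef, and the cubic through the points gives a curve $D\in|h|$. For $E_8^{(1)}$, $D$ is irreducible with a node. For $E_7^{(1)}$ and $E_6^{(1)}$ it is a cycle of two and three curves respectively, exactly one of which, $N$, is a $(-2)$-curve.

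After contracting the $(-2)$-curves, $Z\setminus D$ becomes
$$W^2=F(X,Y)=X^2(Y^2-4\varepsilon X^2)+F_3(X,Y)+(\text{terms of degree}\le2),$$
where $F_3$ is a cubic form and $\varepsilon=1,1,0$ in the three cases. Put $x=t^{-1}+\varepsilon t$ and $y=-t^{-1}+\varepsilon t$. Let $a(t),a'(t)\in D$ be the points at which $Y/X=x$ and $W/X^2=y,-y$. Let $S_t$ be the blow-up of $Z$ at $P_8=a(t)$ and $P_9=a'(t/q)$, with exceptional classes $E_8,E_9$. The proper transform of $D$ is again denoted by $D$.

The time evolution $T=T_{89}$ of [3] is an isomorphism $S_t\to S_{qt}$ with $T(E_9)=E_8$. It is defined by $\overline P+a'(t)\sim P+a(t)$ on the curve $Y=xX+u$ through $P$. Put $A=(2xu+F_3(1,x))/2y$. On this curve the only pole of $W+yX^2+AX$ is a double pole at $a(t)$. Hence
$$\overline Y-Y=x(\overline X-X),\qquad \overline W+W+(\overline X-X)\big(y(\overline X+X)+A\big)=0.\tag{1}$$
With $B=2yX+A$ and $\partial=\partial_X+x\partial_Y$, this gives
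$$\overline X-X=\frac{\partial F-2BW}{B^2+2yW-\frac12\partial^2F}.\tag{2}$$

On ${\rm Pic}\,S_t$ we write $(\beta,\beta')=-\beta\cdot\beta'$, $\delta=[D]$ and $\alpha=E_9-E_8$. Then $\alpha^\perp={\rm Pic}\,Z\oplus\mathbb Z\delta$. The classes on $Z$ orthogonal to the components of $D$ form a root lattice $Q$, of type $E_7$, $D_6$ or $D_5$.

Restriction to $D$ defines the period character $\chi_t$ on the classes of $S_t$ orthogonal to the components of $D$. It satisfies $\chi_t(\delta)=q$ and $\chi_t(\beta)=\chi_1(\beta)t^{(\alpha,\beta)}$. The parameters of the equation are $\chi=\chi_t|_Q$. We write $[\chi]$ for its reduction to $\mathbb E=\mathbb C^*/q^{\mathbb Z}$.

We use two standard facts [2,12].

**(S1)** The real roots $\gamma$ with $\chi_t(\gamma)=1$ form a finite root system $R_t$. Its positive roots are effective, and its simple roots are the $(-2)$-curves disjoint from $D$.

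**(S2)** Changing $\chi$ by the Weyl group $W(Q)$, or by a homomorphism $Q\to q^{\mathbb Z}$, gives an isomorphic equation after rescaling $t$. An automorphism of $S_t$ acting trivially on ${\rm Pic}\,S_t$ is the identity.

The roots lying in every $R_t$ form the system $R=R_t\cap\alpha^\perp$, whose simple roots we call *nodal curves*. A *Bäcklund transformation* is an isomorphism between two such families over $t\mapsto ct^{\pm1}$, defined for general $t$, which takes $T$ to $T^{\pm1}$.

For $\beta\in\delta^\perp$ let
$$T_\beta(\xi)=\xi+(\xi\cdot\delta)\beta-\Big(\xi\cdot\beta+\tfrac12(\beta\cdot\beta)(\xi\cdot\delta)\Big)\delta .$$
For $E_8^{(1)}$ the pull-back $T^*$ is $T_\alpha$.

An *algebraic solution* is an algebraic function $\sigma(t)\in S_t$, not contained in $D$, with $T\sigma(t)=\sigma(qt)$ for a suitable branch. Its branch points in $\mathbb C^*$, and the points of $\mathbb C^*$ at which it meets $D$, form finite sets invariant under $t\mapsto qt$. These sets are therefore empty, and $\sigma$ is rational in some $t^{1/n}$. Since $T(E_9)=E_8$, it lies in neither of these disjoint curves, so it has coordinates $(X,Y,W)$.

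### 2.2 Behaviour at $t=0$ and $t=\infty$

The substitution $t\mapsto q/t$, $P_8\leftrightarrow P_9$ gives an equation of the same form, so it suffices to describe $t=0$. For $E_8^{(1)}$ it gives the same equation, and we denote the image of $\sigma$ by $\sigma^*$.

Call the end $t=0$ *smooth* if $F$ contains the term $Y^3$, and *singular* otherwise. Both ends are smooth for $E_8^{(1)}$, both are singular for $E_7^{(1)}$, and $E_6^{(1)}$ has one of each. We extend $(S_t,D)$ to a smooth threefold with a divisor, $(\mathcal S,\mathcal D)\to\mathbb P^1$, called the *standard model*.

**Smooth end.** Normalize the coefficient of $Y^3$ to $4$. Blow up the section $P_8$ and then the section $P_9$ in $Z\times\mathbb P^1$. Both tend to a node of $D$, along different branches. The fibre $S_0$ is again a Sakai surface, and its anticanonical cycle $D_0$ has one more component, of class $-\alpha$.

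**Singular end.** Normalize $F=(X^2-4)Y^2+g_2(X)Y+g_4(X)$. Blow up $N\times\{0\}$ first, and then $P_8$ and $P_9$. Now $S_0=Z\cup\Pi$, glued along $N$. Here $\Pi$ is the Hirzebruch surface $\mathbb F_2$ blown up at one point on each of the two fibres over the nodes of $D$ on $N$. We denote the proper transforms of these fibres by $G_8,G_9$.

**Proposition 2.1.**

(i) *At a smooth end, $T$ induces the identity on $S_0$, and every non-Riccati algebraic solution is rational. Either $\sigma(0)\notin\mathcal D$, or $\sigma(0)$ is a node of $D_0$ and the local intersection number $(\sigma\cdot\mathcal D)_0$ is $1$. At most one solution is of the latter kind; we call it* special *at this end.*

(ii) *At a singular end, a rational solution has $\sigma(0)\in Z\setminus D$, and $W=F_Y=0$ there. Thus $\sigma(0)$ is a singular point of a conic $X=z+z^{-1}$. If the affine surface is smooth there and $z^2\ne1$, then $T$ is regular near $\sigma(0)$, with eigenvalues $z^{\pm2}$ along the two components of the conic.*

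Power series solutions as in (ii) were studied in [13].

[Proof] Put $p=q^{-1}$. Suppose first that $X,Y$ are bounded as $t\to0$. At a smooth end, eqs. (1) and (2) give $T={\rm id}+O(t)$, holomorphically in $(X,Y,W,t)$. Two Puiseux solutions with the same limit therefore coincide. So $\sigma$ equals its conjugates and is rational.

At a singular end the same equations are holomorphic at $t=0$, where they become
$$\overline X=X,\qquad \overline Y=Y+\tfrac14(2XW+F_Y),\qquad \overline W=-W+X(\overline Y-Y).$$
The fixed points satisfy $W=F_Y=0$, and $(z-z^{-1})W\pm\frac12F_Y$ is multiplied by $z^{\pm2}$.

Suppose next that the solution is unbounded. By eq. (1), $Y$ has a pole of order $d>0$, and $\overline X-X$ has exact order $1-d$. Since $\overline X-X$ has no constant term, $d\neq1$.

If the end is smooth and $d<2$, then $A\sim-2t^{-2}$. The product in eq. (1) has a pole of order $1+d$, which exceeds that of $W$. This is impossible.

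If $d>2$, or if the end is singular and $d=2$, then $W\sim\pm XY$. To leading order eq. (1) reads $\overline W+W=\overline X\,\overline Y-XY$. This gives $\pm(p^{2d-1}+1)=p^{2d-1}-1$, again impossible. Part (ii) follows.

There remains $d=2$ at a smooth end. Put $(X,Y,W)=(\mathsf X/t,\mathsf Y/t^2,\mathsf W/t^3)$. Up to terms divisible by $t$, the equations are
$$p^2\overline{\mathsf Y}-\mathsf Y=p\overline{\mathsf X}-\mathsf X,\qquad p^3\overline{\mathsf W}+\mathsf W=(p\overline{\mathsf X}-\mathsf X)(p\overline{\mathsf X}+\mathsf Y+2),\qquad \mathsf W^2=\mathsf X^2\mathsf Y^2+4\mathsf Y^3.$$
The constant solutions with $\mathsf Y\ne0$ have $\mathsf X=(1+p)\mathsf Y$ and
$$\text{(a)}\ (\mathsf Y,\mathsf W)=\big(-q,\ q(1-q)\big),\qquad \text{(b)}\ (\mathsf Y,\mathsf W)=\big((1-q)^2,\ (1-q)^3(p+q)\big).$$

Let two solutions with the same limit first differ at order $t^r$, and put $\zeta=q^r$. By the first equation, the variation of $(\mathsf X,\mathsf Y)$ is proportional to $(\zeta p^2-1,\zeta p-1)$. The third equation determines the variation of $\mathsf W$. The second then gives
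$$\text{(a)}\ -2p(1+p)\zeta=0,\qquad \text{(b)}\ -\frac{2p(1+p)}{p+q}(\zeta-p)(\zeta-q)=0 .$$
So the solution is unique in case (a), and $r=1$ in case (b). In both cases $\sigma$ equals its conjugates.

Take the local coordinates $\frac12(X/Y-W/Y^2,\ X/Y+W/Y^2)$ at the node of $D$. To first order, $P_8=(t,0)$ and $P_9=(0,pt)$. In case (a), $\sigma=(t,pt)$. This section passes through a node of $D_0$, and $(\sigma\cdot\mathcal D)_0=2-1=1$. In case (b), $\sigma=(t,-p^2t)/(1-p)$ is collinear with $P_8,P_9$. It meets both exceptional divisors, and $(\sigma\cdot\mathcal D)_0=0$. $\square$

Let $\sigma$ now be rational and non-Riccati. Let $\nu$ be the constant section at a node of $D$, chosen on $N$ for $E_7^{(1)}$ and $E_6^{(1)}$. Extend the classes in ${\rm Pic}\,Z$ to $\mathcal S$ by pull-back, and extend $\delta$ by $\mathcal D$. Put
$$\ell\cdot L=\sigma\cdot L-\nu\cdot L,\qquad \deg\sigma=\ell\cdot h,\qquad \kappa=\ell\cdot\delta .$$
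For $E_8^{(1)}$ all fibres are irreducible, so this defines a vector $\ell\in{\rm Pic}\,S_t$. In the three cases $\nu\cdot\mathcal D=-2,-2,-1$. If $\sigma$ is special at $s$ ends, then
$$\kappa=2+s\quad(E_8^{(1)}),\qquad \kappa=2\quad(E_7^{(1)}),\qquad \kappa=1+s\quad(E_6^{(1)}).\tag{3}$$

A positive root $\gamma\in R$ extends, modulo fibres, to an effective divisor $\mathcal C_\gamma$ containing no whole fibre. This divisor is disjoint from $\mathcal D$. Indeed, $\gamma-j\delta$ has degree zero on every component of $D_t$, and is nontrivial on $D_t$ for $j\neq0$. A section on $S_t$ vanishing at a point of $D_t$ would thus be divisible by every power of the equation of $D_t$. Consequently
$$\ell\cdot\gamma=\sigma\cdot\mathcal C_\gamma\ge0.\tag{4}$$

### 2.3 Flops and deformations

Let $\xi$ be a general point of $\{\xi\cdot\delta=1\}/\mathbb R\delta$. Call it *admissible* if it is positive on the components of $D$ and on the nodal curves. Its alcove for $W(E_8^{(1)})$ then determines a blow-down of the general $S_t$ to $\mathbb P^2$, and a model $\mathcal S_\xi$ away from the singular ends.

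When $\xi$ crosses a wall $\rho^\perp$ from the positive side, the $(-2)$-curves of class $\rho$ in the fibres are flopped. This is the elementary modification of [14]. The flopped curves have normal bundle $\mathcal O(-1)^{\oplus2}$. Over $\mathbb C^*$ this holds because the zeros of $\chi_t(\rho)-1$ are simple. The only other curves we flop in this way are the components of $D_0$ and $D_\infty$ for $E_8^{(1)}$. They are $(-1)$-curves on the normalization of $\mathcal D$, which is immersed, so it holds for them too.

Such a flop induces an isomorphism on the fibre, acting on its Picard group by the reflection in $\rho$. A section meets the curve before the flop if and only if it meets it afterwards. In that case, being transversal to the fibre, it meets the curve simply and moves to a different point of it. Its intersection numbers increase by those of $\rho$.

Call $\lambda\in Q$ *admissible* if $\lambda\cdot\gamma\ge0$ for all nodal curves $\gamma$. Passing from $\xi$ to $T_\lambda\xi=\xi+\lambda$ turns $\sigma$ into a Bäcklund transform $\sigma_\lambda$, with parameters $\chi(\beta)q^{(\lambda,\beta)}$.

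The new model is again standard at a smooth end. Indeed, contracting the new $E_9$ and $E_8$ gives an equisingular family of pairs $(Z,D)$ with constant periods, which is trivial by the Torelli theorem [12]. For $E_8^{(1)}$ the same argument applies to any Weyl group element fixing $\alpha$ modulo $\delta$, provided the image of $\xi$ is admissible.

Suppose that the Theorem fails. By Proposition 2.1 every counterexample is rational. **From now on $\sigma$ is a counterexample for which $K=\ker([\chi]:Q\to\mathbb E)$ has minimal rank.** We may replace it by any Bäcklund transform.

**Proposition 2.2.** *Let $L\subset Q$ be a semigroup of admissible vectors on which $\deg\sigma_\lambda$ is bounded. Let $\mathbb T$ be the coset of period characters agreeing with $\chi_t$ on the classes orthogonal to $L$ and $\alpha$. Then there is an irreducible algebraic family $\mathcal V$ of rational solutions, in which solutions of the form $\sigma_\lambda$ are dense, such that the period map $\mathcal V\times\mathbb C^*\to\mathbb T$ is smooth and dominant. Moreover $L\perp K$.*

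[Proof] Solutions of bounded degree, together with their parameters, form a constructible set. The characters $\chi_t\circ T_\lambda$ are Zariski dense in $\mathbb T$. Take a dominating component of the closure of $\{\sigma_\lambda\}$, and shrink it.

A very general member is non-Riccati, since lying on an effective root divisor is a closed condition. Its kernel is $K\cap L^\perp$. If $L\not\perp K$, this has smaller rank, so the member is a Bäcklund transform of a seed. There are countably many lattice isometries, and for each the condition is constructible. It therefore holds on a dense open subset of $\mathcal V$, hence for some $\sigma_\lambda$. This is a contradiction. $\square$

## 3 Identification of the solutions

Consider the following conditions on the parameters.

**(C$_2$)** $Q$ contains a root sublattice $D_4$ on which $[\chi]^2=1$, and $[\chi]\ne1$ on its roots.

**(C$_3$)** $Q$ contains a root sublattice $E_6$ on which $[\chi]^3=1$, and $[\chi]\ne1$ on its roots.

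By Proposition 4.1 below, under (C$_k$) the equation has an automorphism $\iota$ of order $k$ whose fixed points off $D$ are Bäcklund transforms of seeds. We show that one of these conditions holds and that $\iota\sigma=\sigma$. This contradicts the choice of $\sigma$.

### 3.1 Case $E_8^{(1)}$

Modulo $\delta$, the roots $\rho$ with $(\alpha,\rho)>0$ are $\alpha$ and $v+\alpha/2$. Here $v$ runs over the 56 minimal vectors of the dual lattice $Q^*$. We have $(v,v)=\frac32$, and $(v,v')=\pm\frac12$ for $v'\ne\pm v$.

Let $\xi$ be admissible and $\tau\in\mathbb C^*$. The line $\xi+\mathbb R\alpha$ crosses the wall of each $\rho\in R_\tau$ with $(\alpha,\rho)>0$. Say that $\rho$ is *met* if $\sigma$ meets the curve flopped there over $\tau$. As $\sigma$ is $T$-invariant, the set of met roots, taken modulo $\delta$, depends only on the class of $\tau$ in $\mathbb E$.

Each $v+\alpha/2$ lies in $R_\tau$, modulo $\delta$, for one class of $\tau$, and $\alpha$ does so for four classes. Let $J=J(\xi)$ be the set of $v$ for which $v+\alpha/2$ is met. Let $m\le4$ be the number of classes at which $\alpha$ is met.

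**Proposition 3.1.** *We have*
$$\sum_{v\in J}v=0,\qquad |J|+2m=16-2\kappa.\tag{5}$$
*If $\sigma=\sigma^*$, then $m=0$ and $J=-J$. Otherwise $J$ contains at least $4-m$ pairs $\pm v$.*

[Proof] Pass from $\xi$ to $\xi+\alpha$. Since $\sigma$ and $\nu$ are invariant, $\ell$ becomes $T_\alpha\ell\equiv\ell+\kappa\alpha$ modulo $\delta$.

At each end, two curves of class $\alpha$ modulo $\delta$ are flopped. The section $\nu$ meets both, because it lies at a node of the cycle before and after. The same is true of $\sigma$ at a special end, while at a non-special end $\sigma$ meets neither. Hence
$$\kappa\alpha=\sum_{v\in J}(v+\alpha/2)+m\alpha+(2s-4)\alpha,$$
which is eq. (5) by eq. (3).

The symmetry $*$ reverses the line, so $J(\sigma^*)=-J(\sigma)$. Let $R_\tau$ contain a root $\alpha_\tau\equiv\alpha$. The composite of $*$ with a suitable power of $T$ fixes $\tau$ and acts as the reflection in $\alpha_\tau$. It exchanges the two models adjacent to this wall. By (S2), it agrees on the fibre over $\tau$ with the isomorphism induced by the flop. So in these models $\sigma(\tau)=\sigma^*(\tau)$ exactly when $\alpha_\tau$ is not met. In particular, $\sigma=\sigma^*$ implies $m=0$.

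Let $\sigma\neq\sigma^*$, and suppose that $\alpha_\tau$ is not met. The two sections meet over only finitely many points $q^k\tau$. By $T$-invariance they are disjoint over $\tau$ in the models far along the line. Some flop therefore separates them, and both sections meet its curve. This gives a pair $\pm v\in J$ belonging to the class of $\tau$. $\square$

**Proposition 3.2.** *Let $\xi$ correspond to the standard model. Let $\lambda$ be admissible, with $J(\xi+r\lambda)=J$ for $r\ge0$, and put*
$$G\lambda=\kappa\lambda-\sum_{v\in J}(\lambda,v)v.$$
*If $(\lambda,G\lambda)\le0$, then $G\lambda=0$ and $\deg\sigma_{k\lambda}=\deg\sigma$ for all $k\ge0$.*

[Proof] Let $\rho_v\equiv v+\alpha/2$ be the root with $0<\rho_v\cdot\xi<1$. For $\beta\in Q+\mathbb Z\delta$ put
$$\Phi(\beta)=\sum_{v\in J}(\beta,v)\rho_v-\kappa\beta+(\ell\cdot\beta)\delta.$$
Then $\Phi(\lambda)\equiv-G\lambda$ modulo $\delta$. Between $\xi$ and $\xi+k\lambda$, the flops belonging to $v\in J$ add $n\rho_v+\binom n2\delta$ to $\ell$, where $n=k(\lambda,v)$. Applying $T_{-k\lambda}$ and eq. (5), we find the vector of $\sigma_{k\lambda}$:
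$$\ell_k=\ell+k\Phi(\lambda)+\tfrac12k^2(\lambda,G\lambda)\delta.\tag{6}$$

We claim that $\ell_k\cdot T_\mu h\ge0$ for every $\mu\in Q$. By the Weyl group of $R$ we can write $T_\mu h$ as $wh$ plus a nonnegative combination of nodal curves, where $w$ fixes $\alpha$ and $w\xi$ is admissible. The class $wh$ has no base points on $\mathcal S_{w\xi}$ and has degree zero on $\nu$. No flop between the two models touches $\nu$. Hence $\ell_k\cdot wh\geq0$, and the claim follows from eq. (4).

Now $T_\mu h=h+2\mu+(\mu,\mu)\delta$. Take $\mu=-kG\lambda/\kappa$, with $k$ large and sufficiently divisible. The coefficient of $k^2$ gives
$$(\lambda,G\lambda)\ge(G\lambda,G\lambda)/\kappa .$$
Thus $G\lambda=0$ and $\Phi(\lambda)\in\mathbb Z\delta$. By eq. (6), it remains to prove that $\chi_t(\Phi(\beta))=1$ for all $\beta$.

Let $\mathcal L$ be a line bundle on $\mathcal S$ of class $\beta$. Choose a rational section $\psi$ of $\sigma^*\mathcal L\otimes\nu^*\mathcal L^{-1}$ (here the stars denote pull-back) without zero or pole at $0,\infty$. Its divisor has degree $\ell\cdot\beta$. Since $T_\alpha\beta=\beta$, the quotient $\phi=T^*\psi/\psi$ is a rational function of $t$. Its divisor comes from the shift of the divisor of $\psi$, and from the flops at the points $t_v=\chi_1(\rho_v)^{-1}$. Taking the product of its zeros and poles, we get
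$$\frac{\phi(0)}{\phi(\infty)}=q^{-\ell\cdot\beta}\prod_{v\in J}t_v^{(\beta,v)}=\chi_1\big(\Phi(\beta)+\kappa\beta\big)^{-1}.$$

On $S_0$ the map $T$ is the identity, so it acts on $\mathcal L|_{S_0}$ by a scalar, which cancels in $\phi$. The two flops at $t=0$ either leave $\sigma(0)$ fixed, or carry it along a closed path of components of $D_0$, on each of which $\mathcal L$ is trivial. The same holds for $\nu(0)$. The holonomy of $\mathcal L$ around $D_0$ is $\chi_1(\beta)$.

Arguing likewise at $\infty$, we obtain $\phi(0)/\phi(\infty)=\chi_1(\beta)^{-e}$ with an integer $e$ independent of $\beta$. Since $\Phi(\delta)=0$, the choice $\beta=\delta$ gives $e=\kappa$. $\square$

Call four minimal vectors a *tetrad* if their sum is zero and no two are opposite. Their mutual inner products are then $-\frac12$.

**Proposition 3.3.** *The set $J$ is independent of $\xi$ and orthogonal to $K$. One of the following holds:*

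- (A) *$\kappa=2$, $m=4$, and $J$ is a tetrad;*
- (B) *$\kappa=3$, $m=4$, and $J=\{v,-v\}$;*
- (C) *$\kappa=4$, $m=0$, and $J$ is the union of a tetrad and its negative.*

[Proof] If $\kappa=4$, then $\sigma=\sigma^*$ by the uniqueness in Proposition 2.1. Hence $J\neq\emptyset$ in all cases, by Proposition 3.1. Take any $\tau$ at which, for some $\xi$, a root $\rho$ with $(\alpha,\rho)=1$ is met.

Consider the model at $\xi+r\alpha$ with $r\ll0$; near $\tau$ it does not depend on $\xi$. There $\sigma(\tau)$ lies on a $(-2)$-curve $\rho_1$ in the same irreducible component of $R_\tau$ as $\rho$. This curve is not nodal, because $\sigma$ meets each $\mathcal C_\gamma$ over only finitely many points $q^k\tau$. Nor is $\rho_1\equiv\alpha$, because all simple roots of this model have $(\alpha,\cdot)\geq0$, so such a curve would meet no other. Thus $\rho_1\equiv v_1+\alpha/2$.

Since $\rho_1$ is irreducible, $\lambda=2v_1$ is admissible. For large $r$, the order in which the line through $\xi+r\lambda$ crosses the walls is constant, and $\rho_1$ comes first in $R_\tau$. After a Bäcklund transformation, $J$ is therefore constant along the ray and contains $v_1$. Put $n_1=|J\cap\{\pm v_1\}|$. Then
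$$\frac{(\lambda,G\lambda)}{(\lambda,\lambda)}=\kappa-\frac32n_1-\frac16(|J|-n_1).\tag{7}$$
Proposition 3.1 leaves three cases.

- If $\sigma\ne\sigma^*$ and $\kappa=2$, then $|J|\ge4$. So (7) is at most $0$, with equality only if $|J|=4$ and $n_1=1$.
- If $\sigma\ne\sigma^*$ and $\kappa=3$, then $J$ consists of $4-m$ opposite pairs and two more vectors, which are opposite by eq. (5). So (7) equals $(2-|J|)/6\le0$.
- If $\sigma=\sigma^*$, then $n_1=2$, and (7) equals $4(\kappa-4)/3\le0$.

By Proposition 3.2, equality holds and $Gv_1=0$. This gives (A), (B) or (C). By Proposition 2.2, $v_1\perp K$.

If $v+\alpha/2$ lies in $R_\tau$ modulo $\delta$, then $v-v_1\in K$. Hence $(v,v_1)=\frac32$ and $v=v_1$. In particular $R_\tau$ contains no root congruent to $\alpha$, and $R_\tau=R\cup\{\pm\rho_1\}$. Whether $\rho_1$ is met therefore does not depend on $\xi$. As $\tau$ was arbitrary, the proposition follows. $\square$

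In each case $G$ vanishes on the span of $J$. All vectors of $L=Q\cap\mathbb RJ$ are admissible, since $J\perp K$. Propositions 3.2 and 2.2 now give a family $\mathcal V$ over the corresponding coset $\mathbb T$.

Let $\rho$ be congruent to $v+\alpha/2$ with $v\in J$, or to $\alpha$ if $m=4$. Then:

$(\star)$ *Wherever the period of $\rho$ is $1$, each member of $\mathcal V$ lies on the effective divisor of class $\pm\rho$.*

Indeed, this is a closed condition, and it holds for every $\sigma_\lambda$. For $\rho\equiv\alpha$, note that $R_\tau=R\cup\{\pm\rho\}$. Otherwise $2v\in K$ for some minimal vector $v$, which contradicts $J\perp K$.

**Parameters in cases (A) and (C).** A tetrad gives four orthogonal roots $\rho_j=v_j+\alpha/2$ with sum $2\alpha$. Choose the usual coordinates on the $E_8$ lattice so that
$$\rho_{1,2}=\epsilon_1\pm\epsilon_2,\qquad\rho_{3,4}=\epsilon_3\pm\epsilon_4,\qquad\alpha=\epsilon_1+\epsilon_3.$$
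Extend the period character to the $\epsilon_l$, with values $y_l\in\mathbb E$. On $\mathbb T$ the values $y_1,\dots,y_4$ are free, and $y_5,\dots,y_8$ are constant.

Let $\eta\in\mathbb E[2]$. The locus $y_1=y_2=\eta$ is Zariski dense in $\mathbb T$, so some member of $\mathcal V$ lies over a very general point of one of its components. By $(\star)$, the divisors of $\rho_1$ and $\rho_2$ meet there. These orthogonal roots must then be connected by a further root of period $1$. As $y_3,y_4$ are very general, it is of the form $\pm\epsilon_{1,2}\pm\epsilon_l$ with $l\ge5$, and so $y_l=\eta$. Hence $\{y_5,\dots,y_8\}=\mathbb E[2]$, which gives (C$_2$).

**Parameters in case (B).** The roots $\pm v+\alpha/2$ and $\alpha$ generate a system $A_2$, with orthogonal complement $E_6$. The other roots of $E_8$ are $\pm(\epsilon_i+\omega)$, where $\epsilon_1,\epsilon_2,\epsilon_3$ are the weights of a fundamental representation of $A_2$, and $\omega$ is one of the 27 weights of $E_6$. Extend the period character to these weights.

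For $\eta\in\mathbb E[3]$, let $n_\eta$ be the number of $\omega$ with value $\eta$. The points at which all $\epsilon_i$ have value $\eta^{-1}$ are Zariski dense in $\mathbb T$. Choose one in the image of the family, and let $R'$ be the irreducible system of roots of period $1$ which contains $A_2$ there.

We claim that $R'$ is not of type $A$. Otherwise, contracting its curves gives the local equation
$$x_1x_2=\prod_i(x_3-w_i)$$
over a neighbourhood in $\mathbb T$. The differences of $w_1,w_2,w_3$ vanish simply along the three pairwise transversal curves defined by the roots of $A_2$. The family $\mathcal V$ provides a local section, and by $(\star)$ it satisfies $x_3=w_i$ on each curve $w_i=w_j$. So $x_3-w_1$ and $x_3-w_2$ each vanish on two transversal curves. Then $w_1-w_2$ vanishes to second order at the point, which is false.

If $c$ is the Coxeter number of $R'$, then $2c-4$ of its roots satisfy $(\alpha,\rho)=1$. This number is also $2+2n_\eta$. By the claim $c\ge6$, so $n_\eta\ge3$. There are nine values of $\eta$ and 27 weights. Hence every weight has its value in $\mathbb E[3]$, every $n_\eta$ equals $3$, and every $R'$ is of type $D_4$.

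Each root of $E_6$ is a difference of two weights. If it were in $K$, it would give a root of some $R'$ orthogonal to $A_2$. But $D_4$ has no such root. This proves (C$_3$).

**The solution.** The automorphism $\iota$ acts trivially, modulo $\delta$, on the orthogonal complement of the sublattice in (C$_k$). As it preserves periods, it fixes $\alpha$ and the met roots. It is a composite of flops, which do not change local intersection numbers with $\mathcal D$.

In cases (B) and (C), $\sigma$ is special at some end. So is $\iota\sigma$, and $\iota\sigma=\sigma$ by Proposition 2.1.

In case (A), $\iota$ is defined over a dense open subset of $\mathbb T$. Consider very general points at which $\rho_1+i\delta$ and $-\alpha+j\delta$ have period $1$, with $i,j\gg0$. At such a point these two roots are the only simple roots. Their curves meet in a single point, which is fixed by $\iota$, and by $(\star)$ the solution passes through it. These points are Zariski dense in $\mathbb T$. Thus $\iota$ fixes the general member of $\mathcal V$, hence some $\sigma_\lambda$. This proves the Theorem for $E_8^{(1)}$.

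### 3.2 Cases $E_7^{(1)}$ and $E_6^{(1)}$

We may assume that $t=0$ is a singular end. The function $X$ makes $Z$ a conic bundle. The curve $N$ is a bisection, with coordinate $z$ given by $X=z+z^{-1}$ and $W/Y=z-z^{-1}$.

For general parameters there are six singular fibres $e_l+e'_l$ over finite $X$ for $E_7^{(1)}$, and five for $E_6^{(1)}$. Their components meet $N$ at $z_l$ and $z_l^{-1}$. The roots of $Q$ are the differences of components of different fibres, and $\chi(e_l-e_j)=z_l/z_j$.

By (S2) we may multiply the $z_l$ by arbitrary powers of $q$. For any parameters we can therefore assume:

**(N)** The numbers $z_l^{\pm1}$ are all distinct. If $z_l^2=q^{\pm j}$ with $j>0$, then $j\equiv0$ or $1\pmod4$.

By Proposition 2.1, $\sigma(0)$ is the node of a singular fibre, say $e+e'=e_1+e_1'$. Put $z=z_1$ and $\lambda=e-e'$. Then $(\lambda,\lambda)=4$ and $\chi(\lambda)=z^2$.

**Proposition 3.4.** *Assume (N), and that $q^jz\ne z_l^{\pm1}$ for $j\ge1$, $l\ne1$. If some rational solution passes through $e\cap e'$ at $t=0$, then $z^2q^j\ne1$ for all $j\ge1$. If $\lambda$ is admissible, then for our solution*
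$$\deg\sigma_{k\lambda}\le\deg\sigma+2k\,\ell\cdot\lambda+4k^2(\kappa-2).\tag{8}$$

[Proof] On $\Pi$ we use the coordinates $tY$ and $\zeta$, where $\zeta$ is the coordinate pulled back from $N$. The two blown-up points are at $tY/X=1$, $\zeta=0$ and at $tY/X=q$, $\zeta=\infty$. So $w=tY-\zeta^{-1}-q\zeta$ makes $\Pi$ a conic bundle, inducing the involution $\zeta\mapsto1/q\zeta$ on $N$. In the coordinates $(\zeta,w)$, the surface $\Pi$ is $\mathbb P^1\times\mathbb P^1$ blown up at the two points of $N$ with $w=\infty$.

Flop $\Gamma_0=e\subset S_0$. This contracts $e$ in $Z$ and blows up the point $z\in N$ in $\Pi$. Let $\Gamma_1$ be the proper transform of the conic of $\Pi$ through that point. Flop it, and continue in the same way. The curves $\Gamma_0,\dots,\Gamma_4$ meet $N$ at
$$z,\quad 1/qz,\quad qz,\quad 1/q^2z,\quad q^2z .$$
By the hypothesis, each conic reached is smooth before it is blown up.

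As a functional on $\alpha^\perp$, the curve $\Gamma_0$ is represented by $v=e-\frac12(E_8+E_9)$. The conics of $\Pi$ and $Z$ are represented by $N$ and $\delta-N$. Hence $\Gamma_{2j}$ and $\Gamma_{2j+1}$ are represented by $v+j\delta$ and $v+N+j\delta$.

After four flops the model is again standard near $t=0$. Indeed, the ruled surface underlying $\Pi$ has undergone two elementary transformations, and still contains the smooth rational bisection $N$ of square $4$. It is thus $\mathbb F_0$ or $\mathbb F_1$, and it is $\mathbb F_0$ by parity. So the new component is isomorphic to $\Pi$. Its two exceptional curves meeting $G_8,G_9$ deform to the nearby fibres. Contracting them, and then the remaining $\mathbb F_2$, gives a family of pairs $(Z,D)$. Its periods are monomials in $t$, finite and nonzero at $t=0$. They are therefore constant, and the family is trivial.

The new blow-down is the one given by $T_\lambda$. First, $\alpha$ is unchanged, because it represents $G_8-G_9$. Next, the new $h$ has degree one on the components of the singular conics, degree zero on $N$, and square two. These conditions determine it, and $T_\lambda h$ satisfies them. Finally, pull-backs from $Z$ are characterized by having degree zero on $G_8,G_9$ and $\nu$, and these curves are untouched.

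Suppose that $z^2q^j\neq1$ for $1\le j\le4$. If the solution missed one of $\Gamma_1,\Gamma_2,\Gamma_3$, it would be left in $\Pi$ or on a smooth conic of $Z$. This contradicts Proposition 2.1(ii). So it meets all four curves and ends at the new node, and we can repeat the process with $q^2z$.

If $z^2q^j=1$ for some $j\geq1$, then by (N) we eventually reach $j=4$ or $j=1$. For $j=4$, the new singular conic has its node on $N$, so no conic visited contains a point allowed by Proposition 2.1(ii). For $j=1$, the curve $\Gamma_1$ meets the flop of $\Gamma_0$ only on $N$. A section cannot meet the double curve $N$, so it is left in $\Pi$. Both cases are impossible.

We have $T_{k\lambda}h=h+2k\lambda+4k^2\delta$. The flops at $t=0$ change its degree on $\sigma$ by
$$2\sum_{j=0}^{2k-1}(1-4k+2j)=-8k^2.$$
All other curves flopped by $T_{k\lambda}$, over $\mathbb C^*$ or at the other end, have nonpositive degree on $T_{k\lambda}h$. This gives eq. (8). $\square$

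We next show that, after exchanging $e$ and $e'$ if necessary, the proposition applies and $\ell\cdot\lambda\le0$.

Let $\gamma\in R$ be positive, and put $i_\gamma=(\sigma\cdot\mathcal C_\gamma)_0$. Since $\mathcal C_\gamma$ misses $\mathcal D$, its restriction to $Z$ consists of components of conics. Near $\sigma(0)$ it is $ne+n'e'$, with $n'-n=\gamma\cdot v$. A local equation of $\mathcal C_\gamma$ is multiplied by a unit under $T$. Evaluating this unit on $Z$ and on $\sigma$, we get
$$q^{i_\gamma}=\theta^{\gamma\cdot v},$$
where $\theta\in\{z^2,z^{-2}\}$ is independent of $\gamma$. Moreover $i_\gamma>0$ if $\gamma\cdot v\ne0$. So all nonzero values of $\gamma\cdot v$ have the same sign, and we choose $e$ so that they equal $1$.

Then $\lambda$ is admissible, since $\gamma\cdot\lambda=2\gamma\cdot v$. A relation $q^jz=z_l$ with $j\ge1$, $l\neq1$ would give the positive root $e-e_l+j\delta\in R$, whose product with $v$ is $-1$. The same argument excludes $q^jz=z_l^{-1}$.

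If $\gamma\cdot v=0$ for all $\gamma$, both choices of $e$ are available, and we take one with $\ell\cdot\lambda\le0$. Otherwise let $\gamma\cdot v=1$ and $i=i_\gamma$, so that $\chi(\lambda)=q^{\pm i}$. Then $\gamma'=-\lambda-\gamma\pm i\delta$ is a root of $R$ with $\gamma'\cdot v=1$. It is therefore positive, and $i_{\gamma'}=i$. By eq. (4),
$$-\ell\cdot\lambda\pm\kappa i=\ell\cdot(\gamma+\gamma')\ge2i.$$
Since $\kappa\le2$, we again have $\ell\cdot\lambda\le0$.

Degrees are nonnegative, so eq. (8) forces $\kappa=2$ and shows that $\deg\sigma_{k\lambda}$ is bounded. By Proposition 2.2, $\lambda\perp K$. Moreover, a rational solution through $e\cap e'$ exists for all but finitely many values of $z$, the other $z_l$ being fixed.

Take $z=\eta q^{-2k}$, with $\eta\in\{\pm1,\pm q^{-1/2}\}$ and $k$ large. Then (N) holds, but the first conclusion of Proposition 3.4 fails. So some $z_l$ with $l\neq1$ is congruent to $\eta$ modulo $q^{\mathbb Z}$. All four elements of $\mathbb E[2]$ thus occur among these $z_l$, which gives (C$_2$).

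Finally, return to the original parameters. The solution $\iota\sigma$ passes at $t=0$ through the node of some fibre $e_l+e_l'$. The linearized equations along $\sigma$ and $\iota\sigma$ are equivalent by the rational gauge transformation $d\iota$. Their eigenvalues at $t=0$, namely $z^{\pm2}$ and $z_l^{\pm2}$, therefore agree modulo $q^{\mathbb Z}$. So $\lambda\pm(e_l-e'_l)\in K$ for one sign, and $\lambda\perp K$ forces $l=1$.

Also $\lambda\notin K$, so $z^2\notin q^{\mathbb Z}$. A power series solution through this node is then unique, and $\iota\sigma=\sigma$. This completes the proof of the Theorem. $\square$

## 4 Algebraic solutions to $q$-Painlevé equations

We now write the equations in coordinates $(f,g)$ on $\mathbb P^1\times\mathbb P^1$, as in [3,15] up to normalization. Each is the translation by the difference of the two rulings $H_1,H_2$, and becomes $T_{89}$ after a change of blow-down.

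In each case the constraint of order two is
$$b_2=-b_1,\qquad b_4=-b_3,\qquad b_6=-b_5,\qquad b_8=-b_7.\tag{9}$$
Under it, the equation commutes with $\iota(f,g)=(-f,-g)$. The seeds listed with (9) are all the fixed points of $\iota$ off $D$. The equations are understood as birational maps. On the coordinate lines through these points, each half step multiplies the other coordinate by a function of $t$, so the points are solutions.

### 4.1 Case $E_8^{(1)}$

**$q$-Painlevé Equation.** Let $U(u)=u^{-4}\prod_{i=1}^8(u-b_i)$, with $b_1\cdots b_8=q$. Then
$$\frac{(\overline g-u-\frac1{tu})(g-u-\frac q{tu})}{(\overline g-u'-\frac1{tu'})(g-u'-\frac q{tu'})}=\frac{U(u)}{U(u')}\qquad(u+u'=f,\ uu'=t),$$
$$\frac{(f-u-\frac tu)(\underline f-u-\frac t{qu})}{(f-u'-\frac t{u'})(\underline f-u'-\frac t{qu'})}=\frac{U(u)}{U(u')}\qquad(u+u'=g,\ uu'=q/t).$$

**Seeds of Order Two.** Under (9),
$$(f,g)=(0,0),\quad(0,\infty),\quad(\infty,0).$$

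**Seeds of Order Three.** These are simplest in a plane model. On the nodal cubic $(u^3-1:u^2:u)$ take the three triples of points
$$u^3=t^{-2},\qquad u^3=bt,\qquad u^3=t/qb,\tag{10}$$
with $b$ arbitrary. Let $\alpha=H-E_1-E_2-E_3$, where $H$ is the class of a line and $E_1,E_2,E_3$ belong to the first triple. The automorphism $\iota$ is induced by $u\mapsto e^{2\pi i/3}u$. Its fixed points off the cubic are
$$(0:1:0),\qquad(0:0:1).$$
The translations by the three roots $H-E_i-E_j-E_k$ attached to the triples commute with $\iota$. By symmetry they induce the same permutation of these two points. Their product is the identity, so this permutation is trivial, and both points are solutions.

### 4.2 Case $E_7^{(1)}$

**$q$-Painlevé Equation.** With $b_1b_2b_3b_4=q$ and $b_5b_6b_7b_8=1$,
$$\frac{(\overline gf-qt^2)(gf-t^2)}{(\overline gf-1)(gf-1)}=\prod_{i=1}^4\frac{f-b_it}{f-b_{i+4}},\qquad\frac{(gf-t^2)(g\underline f-t^2/q)}{(gf-1)(g\underline f-1)}=\prod_{i=1}^4\frac{g-t/b_i}{g-1/b_{i+4}}.$$

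**Seeds.** Under (9), $(f,g)=(0,0)$ and $(\infty,\infty)$.

**Remark.** Rationality cannot be omitted from the Theorem in this case. Let $q=\varphi^{12}$ and $q^{1/3}=\varphi^4$. For arbitrary $c$ put
$$(b_1,\dots,b_8)=(-\varphi,\ -\varphi^5,\ \varphi^3c^{-2},\ \varphi^3c^2,\ c,\ -c,\ c^{-1},\ -c^{-1}).$$
Then
$$f=\varphi\,t^{1/3},\qquad g=\varphi^{-1}t^{1/3}$$
is a solution. With $w=t^{2/3}$, both sides of the first equation equal $\varphi^4w^2(1+w)(1+\varphi^4w)$. Both sides of the second equal the same expression with $\varphi$ replaced by $\varphi^{-1}$.

### 4.3 Case $E_6^{(1)}$

**$q$-Painlevé Equation.** With $b_5b_6=q\,b_1b_2b_3b_4b_7b_8$,
$$(\overline gf-1)(gf-1)=\frac{\prod_{i=1}^4(1-f/b_i)}{(1-f/b_5t)(1-f/b_6t)},\qquad(gf-1)(g\underline f-1)=\frac{\prod_{i=1}^4(1-b_ig)}{(1-g/b_7t)(1-g/b_8t)}.$$

**Seed.** Under (9), $(f,g)=(0,0)$.

**Remark.** The equations of type $E_6^{(1)}$ in [7] and in [3, Section 3.3] use a different translation, which is not treated here.

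### 4.4 Constraints on parameters

**Proposition 4.1.** *Condition (C$_2$) holds exactly when the equation is Bäcklund equivalent to one satisfying (9). Condition (C$_3$) holds exactly when it is Bäcklund equivalent to (10).*

[Proof] Number the exceptional classes as in the models above. Under (9), the roots $E_{2j-1}-E_{2j}$ and $H_1+H_2-E_1-E_3-E_5-E_7$ generate a $D_4$ modulo $\delta$. Its roots have values $-1$ and $\pm q^{1/2}$ in $\mathbb E$.

Under (10), the differences within the triples and $H-E_1-E_4-E_7$ generate an $E_6$ modulo $\delta$. Its roots have as values the primitive cube roots of $1$ and the cube roots of $q^{\pm1}$.

In both cases the remaining parameters are free. These sublattices are primitive, and are unique in $Q$ up to $W(Q)$. By (S2), it remains to see that (C$_k$) determines $[\chi]$ on the sublattice up to $W(Q)$.

For $D_4$, the values on the roots $\epsilon_i-\epsilon_j$ are $\eta_i\eta_j$, with $\{\eta_1,\dots,\eta_4\}=\mathbb E[2]$. Nontriviality on the roots $\epsilon_i+\epsilon_j$ forces $[\chi](2\epsilon_i)=1$. The orderings of the $\eta_i$ are permuted transitively by $W(D_4)$.

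For $E_6$, each of the four subgroups of order three in $\mathbb E$ pulls back to a root subsystem. This contains no $A_3$, so it has at most 18 roots. Since $E_6$ has 72 roots, each subsystem is $3A_2$. Take the one belonging to the cube roots of unity, and choose its simple roots with value $e^{2\pi i/3}$. Then $[\chi]$ is determined by its value on one further root, which is one of the six cube roots of $q^{\pm1}$. These six possibilities are permuted transitively by the rotations of one $A_2$ and the simultaneous diagram flip of all three. These maps lie in $\pm W(E_6)$, and so extend to elements of $W(E_7)$. $\square$

Consequently, the equation of type $E_8^{(1)}$ or $E_6^{(1)}$ has a Riccati or an algebraic solution if and only if $[\chi]$ is trivial on some root of $Q$, or (C$_2$) holds, or (for $E_8^{(1)}$) (C$_3$) holds.
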